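\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Aobs}{A_{\mathrm{obs}}}
\newcommand{\Pcut}{P_{\mathrm{cut}}}

\begin{document}

\title{\textbf{A sharp bound on the typicality of inflation models in the no-boundary proposal}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the no-boundary probability of the observed universe within the slow-roll stochastic description of inflation. The number of fields, the potential, the field-space metric and the curvaton contribution are all arbitrary. We prove that the field values which generate a curvature spectrum $\cP_\zeta$ have probability at most of order $Re^{-R}$, where $R\simeq2\int d\log k/\cP_\zeta\gtrsim3\times10^{9}$. This suppression was known as a ratio of weights along a single-field trajectory. Our bound includes the volume of field space, and its exponent is optimal. As a consequence, a model can meet the typicality criterion of Hwang and Yeom only if the fields stay trapped for at least about $e^{R}$ $e$-foldings. Every non-eternal model fails the criterion, and pre-inflation, tuned potentials and many fields all fail unless they produce such a trap. A false-vacuum model shows that a trap can succeed.
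\end{abstract}

\tableofcontents

\section{Introduction}

Inflation \cite{infl} accounts for the flatness of the universe and for its primordial perturbations, provided that the fields start in a suitable place. The no-boundary wave function \cite{HH} assigns a probability to each starting place, and it strongly favors those which give very little inflation \cite{HHH,Lehners}. Is this a defect of the simplest models, or does it persist in all of them?

Hwang and Yeom \cite{HY} made the question quantitative. They defined the \textit{typicality} of a model as the odds for sufficient inflation, and proposed three ways to make it acceptable: pre-inflation near the Planck scale, a tuned or unbounded potential, and many fields. The last proposal builds on \cite{HKLSY}, where about $10^{12}$ quadratic fields were found to be needed. That paper left open whether other masses, couplings or potentials could lower the number substantially. In \cite{HY} it was suggested that about $10^{2}$ fields suffice if a curvaton supplies the perturbations.

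In the opposite direction, Maldacena \cite{Maldacena} expressed the difficulty in terms of observables. In single-field slow-roll inflation with scalar amplitude $A_s$, an extra $\Delta\cN$ $e$-foldings cost a factor $\exp(-2\Delta\cN/A_s)$. This compares two points of one trajectory. It does not bound a probability in a general model, because the volume of field space can compensate for the weight, and the many-field proposal relies on exactly this compensation. Recent attempts at a resolution change the spatial topology \cite{Godet} or the way probabilities are obtained from the path integral \cite{Abdalla,NU}. To our knowledge, no bound has been available that covers all multi-field models under the original measure.

In this paper we prove such a bound. The idea is that a small curvature perturbation makes the inflating fields an accurate clock, and an accurate diffusive clock must start far from equilibrium. The equilibrium of stochastic inflation is the no-boundary measure itself, volume factor included. The trade-off between accuracy and entropy production is borrowed from stochastic thermodynamics \cite{BS,DS,PRR}. We adapt it to a process that ends at reheating and obtain four results.
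\begin{enumerate}
\item The probability of the field values that reproduce our perturbations is bounded in terms of the observed spectrum alone (Theorem~\ref{thm:main}).
\item Whatever precedes the observed stage, a typical model needs more than $10^{10^{9}}$ $e$-foldings (Theorem~\ref{thm:trap}).
\item The exponents in these two bounds cannot be improved by any constant factor (Theorem~\ref{thm:sharp}).
\item If the histories are evolved classically, as in \cite{HY,HKLSY}, a flat field space of diameter up to $10^{10}M_{\rm P}$ needs more than $10^{7}$ fields, for any potential (Theorem~\ref{thm:cl}).
\end{enumerate}
The semiclassical no-boundary weight and the slow-roll stochastic equation are our physical inputs. Given them, Theorems~\ref{thm:main} and~\ref{thm:trap} involve no expansion in the noise.

Section~\ref{sec:pre} collects the known ingredients and fixes the assumptions. Section~\ref{sec:main} proves the theorems and applies them to the three scenarios of \cite{HY}. Section~\ref{sec:dis} summarizes the results and their limitations.

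\section{\label{sec:pre}Preliminaries}

\subsection{Inflation models and observational constraints}

We set $M_{\rm P}=(8\pi G)^{-1/2}=1$. A model consists of Einstein gravity and $N_f$ scalar fields with Lagrangian
\begin{equation}
\mathcal{L}=-\tfrac12G_{IJ}(\phi)\,\partial_\mu\phi^I\partial^\mu\phi^J-V(\phi).
\end{equation}
Gradients, norms and volumes refer to $G_{IJ}$. The time $t$ is measured in $e$-foldings. It is convenient to use the de Sitter entropy
\begin{equation}
S(\phi)=\frac{24\pi^2}{V(\phi)},\qquad\text{so that}\qquad
\Big(\frac{H}{2\pi}\Big)^2=\frac2S,\qquad \epsilon=\tfrac12|\nabla\log S|^2 .
\end{equation}

The classical slow-roll equation is $d\phi/dt=\nabla\log S$. Let $u(\phi)$ be the expansion that remains until a final slice of uniform density, taken after any curvaton \cite{LW} has decayed. The $\delta N$ formula \cite{SS} gives $\cP_\zeta=2|\nabla u|^2/S$. Since $\nabla u\cdot\nabla\log S=du/dt=-1$, the Cauchy--Schwarz inequality gives
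\begin{equation}\label{eq:dS}
\frac{dS}{dt}=S\,|\nabla\log S|^2\ \ge\ \frac{S}{|\nabla u|^2}=\frac{2}{\cP_\zeta}.
\end{equation}
For one field this is an equality \cite{ADNTV,Maldacena}. The inequality restates the known fact that further light fields can only add power \cite{SS}.

The measured spectrum has $A_s\simeq2.1\times10^{-9}$ at $k=0.05\,\mathrm{Mpc}^{-1}$ and $n_s\simeq0.965$ \cite{Planck}. We use only that
\begin{equation}\label{eq:data}
\cP_\zeta\le3\times10^{-9}
\end{equation}
over the seven $e$-foldings from $k\simeq2\times10^{-4}\,\mathrm{Mpc}^{-1}$ to $k\simeq0.2\,\mathrm{Mpc}^{-1}$.

\subsection{\label{sec:setup}The no-boundary measure and stochastic evolution}

\paragraph{Field space} Let $\Omega$ be the inflating region in which no-boundary saddles become classical. Slow-roll regions have this property \cite{HHH,slow}, and we assume that the observed modes are generated inside $\Omega$. We take $\Omega$ to be compact and connected with smooth boundary, and $V$ to be smooth and positive on it. The exit surface $\partial_{\rm e}\Omega$ is a nonempty union of boundary components. Any other component is a reflecting cutoff. The constant in Theorem~\ref{thm:main} will not depend on $\Omega$, so cutoffs can be placed arbitrarily far away.

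\paragraph{The measure} The no-boundary probability of the initial field value is
\begin{equation}\label{eq:mu}
d\mu=Z^{-1}\,w\,e^{S}\,d\mathrm{vol},\qquad\mu(\Omega)=1 .
\end{equation}
The choice in \cite{HY,HKLSY} is $w=1$. We allow any smooth $w>0$, which can represent a one-loop prefactor or slow-roll corrections to the action.

\paragraph{Evolution} The field $X_t$ in a Hubble patch follows a diffusion \cite{Starobinsky} with generator
\begin{equation}\label{eq:L}
L=\frac{1}{we^{S}}\,\nabla\cdot\frac{we^{S}}{S}\nabla
=\frac1S\nabla^2+\Big(\nabla\log S+\frac1S\nabla\log\frac wS\Big)\cdot\nabla .
\end{equation}
For $w=S$ this is the usual It\^o equation. Other powers of $S$ correspond to other orderings of the noise, and slow-roll corrections in $w$ change the drift at higher order in slow roll. The agreement between the equilibrium of this diffusion and the no-boundary weight is well known \cite{LLM,Maldacena}.

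Write $\Gamma(h,F)=S^{-1}\nabla h\cdot\nabla F$. If $h$ vanishes on $\partial_{\rm e}\Omega$ and $F$ has zero normal derivative on the cutoffs, then
\begin{equation}\label{eq:ibp}
-\int h\,LF\,d\mu=\int\Gamma(h,F)\,d\mu .
\end{equation}
Thus $L$, with absorption at $\partial_{\rm e}\Omega$, is self-adjoint in $L^2(\mu)$.

Let $\tau$ be the time at which $X_t$ reaches $\partial_{\rm e}\Omega$, and let $\lambda>0$ be the lowest eigenvalue of $-L$. The mean inflating volume behaves as $e^{(3-\lambda)t}$, so we call a model \textit{eternal} if $\lambda<3$. We write $\Prob_x$ and $\E_x$ for probabilities and averages with $X_0=x$, and $\Prob_\mu$ when $X_0$ is drawn from $\mu$.

\paragraph{Curvature perturbation} We use the stochastic $\delta N$ formalism \cite{deltaN}. The total expansion is
\begin{equation}
\cN=\tau+g(X_\tau).
\end{equation}
Here $g$ is an arbitrary smooth function giving the expansion after the exit. It includes the effects of curvatons and modulated reheating. The perturbation smoothed on the scale that leaves the horizon at time $t$ is the fluctuation of the mean of $\cN$, conditioned on the history up to $t$.

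Moments of $\cN$ can be dominated by very rare and very long histories \cite{critical}, which observations do not constrain. We therefore allow $\cN$ to be passed through a \textit{filter} $\chi$. This is any smooth function with $0\le\chi'\le1$ whose second derivative has compact support. The standard definition is $\chi(\cN)=\cN$. A filter that is linear on the range of interest and constant far outside it clips the outliers. Define
\begin{equation}
F(t,x)=\E_x\,\chi(t+\cN),\qquad
\zeta_t=F(t\wedge\tau,X_{t\wedge\tau})-F(0,X_0),
\end{equation}
where $t\wedge\tau=\min(t,\tau)$. The function $F$ is smooth, has zero normal derivative on the cutoffs, and satisfies
\begin{equation}\label{eq:F}
\partial_tF+LF=0,\qquad 0\le\partial_tF\le1 .
\end{equation}
By It\^o's formula $\zeta_t$ is a martingale, and the power generated per $e$-folding is
\begin{equation}\label{eq:P}
\cP(t;x)\equiv\frac{d}{dt}\E_x\zeta_t^2=2\,\E_x\big[\Gamma(F,F)(t,X_t);\ \tau>t\big].
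\end{equation}
Without a filter and for weak noise, this reduces to the $\delta N$ formula above.

\subsection{\label{sec:typ}The observed universe and its typicality}

For a set $B\subset\Omega$, define
\begin{equation}\label{eq:p}
p_B(t;x)\equiv\E_x\big[\chi'(\cN);\ \tau>t,\ X_t\in B\big]
=\E_x\big[\partial_tF(t,X_t);\ \tau>t,\ X_t\in B\big].
\end{equation}
The second equality is the Markov property. This quantity is the comoving fraction of the patch that is still inflating at time $t$, lies in $B$, and is not clipped. A patch like ours keeps inflating for $n$ $e$-foldings and acquires only a small variance during them. Hence it belongs to
\begin{equation}\label{eq:Aobs}
\Aobs=\big\{x\in\Omega:\ p_\Omega(n;x)\ge p,\quad\E_x\zeta_n^2\le\sigma^2\big\}.
\end{equation}
In view of (\ref{eq:data}), our reference values are
\begin{equation}\label{eq:values}
n=6,\qquad\sigma^2=1.8\times10^{-8},\qquad p=0.9 .
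\end{equation}
We impose nothing on the tilt, the tensor modes or the spectrum on smaller scales.

Seven $e$-foldings are observed, so the patches that left the horizon during the first of them are of this kind. We therefore represent our observations by the event
\begin{equation}
\cE=\{\text{the history spends at least one $e$-folding in }\Aobs\}.
\end{equation}
Following \cite{HY}, we define the typicality as $\mathcal{T}=\Prob_\mu(\cE)/(1-\Prob_\mu(\cE))$, and call a model \textit{typical} if $\Prob_\mu(\cE)\ge\Pcut$ for a chosen threshold, such as $10^{-2}$. Unlike \cite{HY}, we require the $e$-foldings to come with an acceptable amplitude. Imposing further data can only lower the probability.

\section{\label{sec:main}No-boundary probabilities for general inflation models}

\subsection{An upper bound for all models}

We state the bound for conditional probabilities. The unconditional case is $B=\Omega$.

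\begin{theorem}\label{thm:main}
Take any model of Section~\ref{sec:setup} and any filter. Let $A\subset B\subset\Omega$ be Borel sets with $\mu(A)>0$, and suppose that $p_B(t;x)\ge p>0$ for all $x\in A$ and $0\le t\le n$. Let $\cP_A(t)$ be the $\mu$-average of $\cP(t;x)$ over $A$. If
\begin{equation}\label{eq:R}
1\le R\le2p^2\int_0^n\frac{dt}{\cP_A(t)},
\end{equation}
then
\begin{equation}\label{eq:main}
\frac{\mu(A)}{\mu(B)}\ \le\ \delta\equiv\frac{R}{p}\,e^{2-R}.
\end{equation}
\end{theorem}

\begin{proof}
Put $a=\mu(A)$ and start the process from $\mu$ conditioned on $A$. Since $L$ is self-adjoint, the surviving histories have density $f_t=e^{tL}\mathbf{1}_A/a$ with respect to $\mu$. For $t>0$ this function is smooth, vanishes on $\partial_{\rm e}\Omega$, has zero normal derivative on the cutoffs, and obeys
\begin{equation}\label{eq:f}
\partial_tf=Lf,\qquad0\le f\le\frac1a,\qquad\int f\,d\mu\le1 .
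\end{equation}
Averaging (\ref{eq:P}) and (\ref{eq:p}) over $A$ gives, for $0<t\le n$,
\begin{equation}\label{eq:avg}
\int f\,\Gamma(F,F)\,d\mu=\frac{\cP_A(t)}2,\qquad\int_Bf\,\partial_tF\,d\mu\ge p .
\end{equation}

The usual entropy production $\int\Gamma(f,f)f^{-1}d\mu$ diverges at the absorbing boundary. We therefore keep only the part of $f$ above a level $c$. Set
\begin{equation}
c=\frac{p}{R\,\mu(B)},\qquad h=\max(f-c,0),\qquad
J(t)=\int_{\{f>c\}}\frac{\Gamma(f,f)}{f}\,d\mu .
\end{equation}
Note that $ac\le1$, because $a\le\mu(B)$, $p\le1$ and $R\ge1$.

\textit{Step 1: the truncation loses little.} From $0\le\partial_tF\le1$ and (\ref{eq:avg}),
\begin{equation}\label{eq:s1}
\int h\,\partial_tF\,d\mu\ge\int_B(f-c)\,\partial_tF\,d\mu\ge p-c\,\mu(B)=p\Big(1-\frac1R\Big).
\end{equation}

\textit{Step 2: small power forces large entropy production.} The function $h$ is Lipschitz and vanishes on $\partial_{\rm e}\Omega$. By (\ref{eq:F}), (\ref{eq:ibp}) and the Cauchy--Schwarz inequality,
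\begin{equation}\label{eq:s2}
\int h\,\partial_tF\,d\mu=-\int h\,LF\,d\mu=\int_{\{f>c\}}\Gamma(f,F)\,d\mu
\le\Big(J(t)\,\frac{\cP_A(t)}2\Big)^{1/2}.
\end{equation}
The boundary values of $F$, and hence $g$, have dropped out. Combining (\ref{eq:s1}), (\ref{eq:s2}) and (\ref{eq:R}), we obtain
\begin{equation}\label{eq:lower}
\int_0^nJ(t)\,dt\ge R\Big(1-\frac1R\Big)^2\ge R-2 .
\end{equation}

\textit{Step 3: the total entropy production is limited by $a$.} Let $\Psi(y)=y\log(y/c)-y+c$ for $y>c$, and $\Psi(y)=0$ otherwise. Its derivative $\Psi'(y)=\max(\log(y/c),0)$ is Lipschitz and vanishes near $y=0$. Hence (\ref{eq:ibp}) gives
\begin{equation}\label{eq:s3}
\frac{d}{dt}\int\Psi(f)\,d\mu=\int\Psi'(f)\,Lf\,d\mu=-J(t).
\end{equation}
For $0\le y\le1/a$ we have $0\le\Psi(y)\le y\log\frac{1}{ac}$. By (\ref{eq:f}), the quantity $\int\Psi(f)\,d\mu$ therefore lies between $0$ and $\log\frac1{ac}$ for every $t>0$. It follows that
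\begin{equation}
\int_0^nJ(t)\,dt\le\log\frac1{ac}.
\end{equation}
Together with (\ref{eq:lower}) this gives $a\le e^{2-R}/c$, which is (\ref{eq:main}).
\end{proof}

Step 2 is a truncated form of the entropic bound on currents of Dechant and Sasa \cite{DS}. The truncation removes the divergence at the exit, and its level introduces the conditioning set $B$.

\paragraph{The observed set} Take $A=\Aobs$ and $B=\Omega$. The function $p_\Omega(t;x)$ does not increase with $t$, so the first hypothesis holds. Moreover $\int_0^n\cP_A\,dt\le\sigma^2$, which implies $\int_0^ndt/\cP_A\ge n^2/\sigma^2$. Any $R$ between $1$ and $2p^2n^2/\sigma^2$ is therefore allowed. For the values (\ref{eq:values}) we may take $R=3\times10^9$, and
\begin{equation}\label{eq:number}
\mu(\Aobs)\le\delta<10^{-1.3\times10^{9}} .
\end{equation}
\textit{This number does not depend on $N_f$, $G_{IJ}$, $V$, $w$, $g$ or $\chi$.} If different patches call for different filters from a finite list, $\delta$ is multiplied by the length of the list.

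\paragraph{Tunneling} The theorem remains true if we add jumps that obey detailed balance with respect to $\mu$, as semiclassical transitions between de Sitter vacua do \cite{LeeW}. Add to $LF(x)$ the term $\int q(x,x')[F]\,d\mu(x')$, where $q\ge0$ is smooth and symmetric and $[F]=F(x')-F(x)$. The power is still defined as $d\E_x\zeta_t^2/dt$, and $J$ is now defined by (\ref{eq:s3}). The quantities $-\int hLF\,d\mu$, $J$ and $\cP_A/2$ then gain the terms
\begin{equation}
\tfrac12\iint q\,[h][F],\qquad\tfrac12\iint q\,[f][\Psi'(f)],\qquad\tfrac12\iint q\,\bar f\,[F]^2,
\end{equation}
respectively, where $\bar f=\frac12(f(x)+f(x'))$ and the integrals are over $\mu\times\mu$. The inequality in (\ref{eq:s2}) survives provided that $[h]^2\le\bar f\,[f][\Psi'(f)]$. To check this, let $y\ge y'$ be the two values of $f$. Both sides vanish if $y\le c$. Otherwise put $\tilde y=\max(y',c)$. The logarithmic mean is at most the arithmetic mean, so
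\begin{equation}
(y-\tilde y)^2\le\tfrac12(y^2-\tilde y^2)\log\frac y{\tilde y}\le\tfrac12(y^2-y'^2)\log\frac y{\tilde y},
\end{equation}
as required. The rest of the proof, and that of Theorem~\ref{thm:trap} below, is unchanged.

\subsection{Typicality: the necessity of a trap}

A history may start outside $\Aobs$ and enter it later. Theorem~\ref{thm:main} also limits the rate at which this happens.

\begin{theorem}\label{thm:trap}
Suppose that $\Aobs\subset B$ and $\mu(\Aobs)\le\delta\,\mu(B)$, with $0<\delta\le1$ and $\mu(B)>0$. Then, for every $M>0$,
\begin{equation}\label{eq:M}
\Prob_\mu\big(\cE\text{ and }\tau\le M\ \big|\ \text{the history visits }B\big)\le M\delta .
\end{equation}
With no restriction on the duration,
\begin{equation}\label{eq:lambda}
\Prob_\mu(\cE)\le\frac{\delta}{\lambda}\Big(1+\frac12\log\frac1\delta\Big).
\end{equation}
\end{theorem}

\begin{proof}
By self-adjointness,
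\begin{equation}
\rho(t)\equiv\Prob_\mu(X_t\in\Aobs,\ \tau>t)=\int_{\Aobs}e^{tL}1\,d\mu .
\end{equation}
Since $0\le e^{tL}1\le1$, we have $\rho(t)\le\delta\,\mu(B)$. The mean time spent in $\Aobs$ before time $M$ is $\int_0^M\rho\,dt$. On the event $\{\cE\text{ and }\tau\le M\}$ this time is at least one, so by Markov's inequality the event has probability at most $M\delta\,\mu(B)$. The probability of visiting $B$ is at least $\mu(B)$. This proves (\ref{eq:M}).

The $L^2(\mu)$ norm of $e^{tL}1$ is at most $e^{-\lambda t}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\rho(t)\le\min\big(\delta,\ \sqrt\delta\,e^{-\lambda t}\big).
\end{equation}
The two expressions cross at $t=\log(1/\delta)/2\lambda$. Integrating over all $t>0$ and using Markov's inequality again gives (\ref{eq:lambda}).
\end{proof}

We list four consequences, using the value (\ref{eq:number}).
\begin{enumerate}
\item \textit{No non-eternal model is typical.} If $\lambda\ge3$, then (\ref{eq:lambda}) gives $\mathcal{T}<10^{-10^9}$.

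\item \textit{Eternal inflation is not enough.} Suppose that a model is typical, and apply (\ref{eq:M}) with $B=\Omega$ and $M=\Pcut/2\delta$. Then at least half of the histories in $\cE$ satisfy
\begin{equation}\label{eq:life}
\tau>\frac{\Pcut}{2\delta}=\frac{p\,\Pcut}{2R}\,e^{R-2}.
\end{equation}
This exceeds $10^{10^9}$ for any $\Pcut\ge10^{-10^8}$. We say that such a model has a \textit{trap}.

\item \textit{Conditioning does not remove the problem.} Let $B$ be a set of initial conditions considered adequate for observers. Suppose that patches like ours stay in $B$ for one more $e$-folding, in the sense that $p_B\ge0.9$. This expresses that a slightly shorter inflation would also have been habitable. Theorem~\ref{thm:main} with $n=1$ and $\cP_A\le3\times10^{-9}$ then allows $R=5\times10^8$ in the conditional bound (\ref{eq:M}). This extends the curvature problem of \cite{Maldacena} to any number of fields.

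\item \textit{Reweighting must be enormous.} Weight each history by a factor that is at least $1$, and is at most $\Lambda$ when $\tau\le M$. The normalized probability of $\{\cE\text{ and }\tau\le M\}$ is then at most $\Lambda M\delta$. For the volume factor $e^{3\tau}$ of \cite{HHH}, this is negligible until $M\simeq R/3=10^9$.
\end{enumerate}

\subsection{Optimality of the bounds}

We now show that a single field attains the exponent of Theorem~\ref{thm:main}, and that a trap can make a model typical with nearly the least lifetime allowed by (\ref{eq:life}).

\begin{theorem}\label{thm:sharp}
Fix $n>0$ and $0<\eta\le1$. There are two families of single-field models, labeled by a small amplitude $P$, with $w=1$, $g=0$, a sub-Planckian field range, and $\epsilon,|V''/V|\le2\eta$. For suitable $\chi$, $p$ and $\sigma$, the following hold as $P\to0$, with $p\to1$ and $R=2p^2n^2/\sigma^2\to\infty$.
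\begin{itemize}
\item[(a)] In the first family, $\log\mu(\Aobs)=-R\,(1+o(1))$.
\item[(b)] In the second family, $\Prob_\mu(\cE)\to1$ and
\begin{equation}
\log\sup_x\E_x\tau\le\kappa R\,(1+o(1)),\qquad\kappa=\frac{(n+4)(n+5+\eta^{-1})}{n^2}.
\end{equation}
\end{itemize}
\end{theorem}

Since $\kappa\to1$ as $n\to\infty$, the factor $e^{-R}$ cannot be replaced by $e^{-\gamma R}$ with a universal $\gamma>1$ in either (\ref{eq:main}) or (\ref{eq:M}).

\begin{proof}
\textit{Construction of the potential.} Let $U$ be a smooth function on $[0,\ell]$. For a large constant $S_0$, define $S(z)>1$ and $\phi(z)$ by
\begin{equation}
S-\tfrac12\log S=S_0-U(z),\qquad d\phi=S^{-1/2}dz,
\end{equation}
and put $V=24\pi^2/S$. The exit is at $z=0$ and the cutoff is at $z=\ell$. Equations (\ref{eq:mu}) and (\ref{eq:L}) become exactly
\begin{equation}
d\mu\propto e^{-U}dz,\qquad L=\partial_z^2-U'(z)\,\partial_z .
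\end{equation}
At fixed $U$ we have
\begin{equation}
\frac{V_{,\phi}}V=\frac{U'}{\sqrt S\,\big(1-\frac{1}{2S}\big)},\qquad
\frac{V_{,\phi\phi}}V=U''+O(S_0^{-1}),
\end{equation}
and the field range is $O(S_0^{-1/2})$. The conditions on the potential therefore hold if $|U''|\le\eta$ and $S_0$ is large enough.

\textit{The observed stage.} Put $b=\sqrt{2/P}$. In both families we take $U=bz$ for $0\le z\le(n+5)b$. We choose a filter with $\chi(\cN)=\cN$ for $\cN\le n+5$ and $\chi\le n+6$.

Start from $z=sb$ with $n<s\le n+4$. Compare the process with $Z_t=sb-bt+\sqrt2\,W_t$, where $W$ is the Brownian motion that drives it. The two agree until the exit, unless $Z$ reaches $(n+5)b$. That event has probability at most $e^{-b^2}=e^{-2/P}$. The time at which $Z$ reaches zero has mean $s$ and variance $2s/b^2=sP$.

Conditional averaging reduces variance, so $\E_z\zeta_n^2\le\E_z(\chi(\tau)-s)^2$. Also $p_\Omega(n;z)\ge\Prob_z(n<\tau\le n+5)$. Using $|\chi(\tau)-s|\le\min(|\tau-s|,n+6)$ in the first bound and Chebyshev's inequality in the second, we find
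\begin{align}
\E_z\zeta_n^2&\le sP+(n+6)^2e^{-2/P},\label{eq:e1}\\
p_\Omega(n;z)&\ge1-\frac{sP}{\min(s-n,1)^2}-e^{-2/P}.\label{eq:e2}
\end{align}

\textit{Part (a).} Take $\ell=(n+5)b$ and put $\theta=P^{1/3}$. By (\ref{eq:e1}) and (\ref{eq:e2}), $\Aobs$ contains the interval $n+\theta\le s\le n+2\theta$ for some $p=1-O(\theta)$ and $\sigma^2=nP(1+O(\theta))$. Then $R=(2n/P)(1+O(\theta))$. For small $P$,
\begin{equation}
\mu(\Aobs)\ge e^{-b^2(n+\theta)}-e^{-b^2(n+2\theta)}\ge\tfrac12e^{-2(n+\theta)/P}.
\end{equation}
Theorem~\ref{thm:main} gives the matching upper bound.

\textit{Part (b).} Choose a smooth function $Y$ on an interval $[0,s_1]$, independent of $P$, such that $Y(s)=s$ for $s\le n+5$ and
\begin{equation}
0\le Y\le n+5+\eta^{-1},\qquad|Y''|\le\eta,\qquad Y(s_1)=Y'(s_1)=0 .
\end{equation}
Such a function exists: the slope can be turned from $1$ to $0$ while $Y$ gains slightly more than $1/2\eta$, and $Y$ can then descend as gently as we wish. Take $U(z)=b^2Y(z/b)$ and $\ell=s_1b$. The potential has a hill-top with a false vacuum behind it.

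The integral of $e^{-U}$ over $[0,(n+5)b]$ is at most $1/b$. On $[\ell-1,\ell]$ we have $U\le1/2$, so the integral there exceeds $1/2$. Hence the history starts beyond $(n+5)b$ with probability at least $1-2/b$.

By (\ref{eq:e1}) and (\ref{eq:e2}), $\Aobs$ contains the interval $n+1\le s\le n+4$ for some $p=1-O(P)$ and $\sigma^2=(n+4)P(1+o(1))$. A history that starts beyond this interval must reach $s=n+3$ before it exits. It then stays in the interval for one $e$-folding, unless the increment of $\sqrt2\,W$ reaches $b$ in absolute value during that time. By Kolmogorov's maximal inequality, this has probability at most $2/b^2$. Therefore
\begin{equation}
\Prob_\mu(\cE)\ge1-\sqrt{2P}-P .
\end{equation}
Finally, solving $L\,\E_z\tau=-1$ gives
\begin{equation}
\E_z\tau=\int_0^zdy\,e^{U(y)}\int_y^\ell dy'\,e^{-U(y')}\le\frac{2s_1^2}{P}\exp\frac{2(n+5+\eta^{-1})}{P}.
\end{equation}
Since $R=2n^2(1+o(1))/[(n+4)P]$, this proves (b).
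\end{proof}

Starting the universe in an eternally inflating region or a false vacuum is a familiar suggestion \cite{HHH2,NU}. Theorems~\ref{thm:trap} and~\ref{thm:sharp} add that a trap is necessary, and determine how long it must last.

\subsection{Comments on classical histories}

In \cite{HY,HKLSY} the fields evolve classically after nucleation. In that setting the volume of field space can overcome the weight, and we now bound how much volume is needed. The argument is elementary, and it allows arbitrary departures from slow roll before the observed stage.

\begin{theorem}\label{thm:cl}
Let $w=1$ and $S\le S_{\max}$ on $\Omega$, and put $r=1/(\sqrt2S_{\max})$. Suppose that $\Omega$, which need not be connected, has diameter at most $D$ in a complete field space with $\mathrm{Ric}\ge-(N_f-1)K^2$, where $D\ge r$ and $K\ge0$. Let $C\subset\Omega$ be the set of initial values whose classical history, starting at rest and expanding, contains a slow-roll segment such that
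\begin{itemize}
\item[(i)] $2\int dt/\cP_\zeta\ge R$ along the segment;
\item[(ii)] the ball of radius $r$ around its endpoint lies in $\Omega$ and has $\epsilon\le1$.
\end{itemize}
Then
\begin{equation}\label{eq:cl}
\log\mu(C)\le1-R+N_f\log\frac Dr+(N_f-1)KD .
\end{equation}
\end{theorem}

The radius $r$ is far smaller than $H$, so (ii) only says that the observed stage does not end at the edge of $\Omega$.

\begin{proof}
Let $x\in C$, and let $y$ be the endpoint of its segment. The energy density equals $V(x)$ initially and does not increase during expansion. Hence $V\le V(x)$ at the start of the segment, and (\ref{eq:dS}) gives $S(y)\ge S(x)+R$.

On the ball $\mathcal{B}_r$ around $y$ we have $|\nabla\log S|\le\sqrt2$, so $S\ge S(y)e^{-1/S_{\max}}\ge S(y)-1$ there. Thus $Z\ge e^{S(x)+R-1}\,\mathrm{vol}(\mathcal{B}_r)$.

The set $\Omega$ lies in the ball $\mathcal{B}_D$ around $y$. The Bishop--Gromov theorem \cite{Petersen} bounds the volume ratio of concentric balls by its value at constant curvature $-K^2$:
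\begin{equation}
\frac{\mathrm{vol}(\Omega)}{\mathrm{vol}(\mathcal{B}_r)}
\le\frac{\int_0^D\sinh^{N_f-1}(Ks)\,ds}{\int_0^r\sinh^{N_f-1}(Ks)\,ds}
\le\Big(\frac Dr\Big)^{N_f}e^{(N_f-1)KD}.
\end{equation}
We used $\xi\le\sinh\xi\le\xi e^{\xi}$, and the case $K=0$ is understood as a limit. Hence, for every $x\in C$, the logarithm of $e^{S(x)}\mathrm{vol}(\Omega)/Z$ is at most the right-hand side of (\ref{eq:cl}). Integrating $e^{S(x)}/Z$ over $C$ completes the proof.
\end{proof}

As a generous range, take $K=0$, $D\le10^{10}$ and $V\ge(10\,\mathrm{MeV})^4$. Then $S_{\max}<10^{84}$ and $\log(D/r)<217$. With $R=3\times10^9$,
\begin{equation}\label{eq:Nf}
\mu(C)\ge10^{-2}\qquad\text{requires}\qquad N_f>10^{7}.
\end{equation}
For field spaces in this range, this answers the question of \cite{HKLSY}: no choice of masses, couplings or curvaton brings the number of fields down to a moderate value.

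\subsection{The three scenarios revisited}

We now apply the bounds to the possibilities P1--P3 of \cite{HY}.

\paragraph{P1: pre-inflation} Suppose that a few tens of $e$-foldings at high energy precede the observed stage. By (\ref{eq:M}), such histories have probability at most $M\delta$, where $M$ is their total duration. If slow roll is interrupted between the stages, Theorem~\ref{thm:cl} gives the same conclusion for a moderate number of fields. The favorable estimate of \cite{HY} normalizes the probability within the first stage. However, the wave function also allows nucleation directly into the later stage, and those histories dominate.

\paragraph{P2: tuned or unbounded potentials} For one field in the range used for (\ref{eq:Nf}), we have $\log\mu(C)\le218-R$ for every shape of the potential. Flattening a bounded hill-top therefore cannot help. A plateau can, but (\ref{eq:cl}) shows that it must be reliable up to a field value $D\ge r\,\Pcut\,e^{R-1}$.

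\paragraph{P3: many fields} The proposal with about $10^2$ fields and a curvaton is excluded by (\ref{eq:Nf}). A curvaton adds power, so it cannot reduce the entropy cost (\ref{eq:dS}).

For much larger $N_f$, or for strong negative curvature, the classical count may favor long inflation. Theorem~\ref{thm:trap} shows that the model is then either still atypical or has a trap. The mechanism is visible for $V=\frac12m^2|\phi|^2$ and $w=S$, where the radial drift in (\ref{eq:L}) is
\begin{equation}
\frac1{|\phi|}\Big(\frac{N_f-1}{S}-2\Big).
\end{equation}
The factor $|\phi|^{N_f-1}$ that enhances large initial values also pushes the fields uphill. This noise-induced drift is known \cite{critical}. Our bounds show that no other potential or geometry can keep the enhancement and avoid the trapping.

\section{\label{sec:dis}Discussion}

\subsection{Summary of results}

The observed amplitude of the curvature perturbation fixes a number $R\gtrsim3\times10^9$. In every slow-roll stochastic model, the field values that reproduce this amplitude have no-boundary probability at most $(R/p)e^{2-R}$. A single field attains the exponent, so further fields, curved field spaces and curvatons offer no gain in it.

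A typical model must therefore hold the fields for at least about $e^R$ $e$-foldings. A false vacuum can do so within a sub-Planckian field range. The three scenarios of \cite{HY} are thus replaced by one necessary condition, Equation~(\ref{eq:life}), which can be met.

\subsection{Scope and outlook}

\begin{enumerate}
\item It has been conjectured that the semiclassical description of inflation fails after about $S$ $e$-foldings \cite{ADNTV}. If only histories with $\tau\le S_{\max}<10^{84}$ are admitted, (\ref{eq:M}) shows that those resembling ours have total no-boundary probability below $10^{-10^9}$ in every model of our class. We do not assume this conjecture anywhere else.

\item We used the weight (\ref{eq:mu}) for spherical spatial sections, with its usual interpretation as a probability. Our results do not constrain proposals that replace these ingredients \cite{Godet,Abdalla,NU}.

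\item Theorems~\ref{thm:main} and~\ref{thm:trap} rely on detailed balance, which holds for the overdamped evolution (\ref{eq:L}). It need not hold for the full density matrix of the long-wavelength fields \cite{Green}. We make no claim about models in which the observed modes are generated outside this regime, such as rapid-turn, warm or non-canonical inflation. Whether any of them can produce small perturbations at a lower entropy cost is left open.
\end{enumerate}

\end{document}
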